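\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\let\pa=\partial
\let\na=\nabla
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Vortex filaments and a non-slip wall]{The Navier-Stokes equations with a non-slip wall and vortex filament initial data: global solutions for arbitrary circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Navier-Stokes equations in a half-space or in a smooth bounded domain, with the non-slip boundary condition and a vortex filament as initial vorticity. The filament may have any circulation, it may have corners and self-intersections, and it may end on the wall. Its velocity is not locally square integrable, so Leray's theory does not apply. We construct a global suitable weak solution for such data, and more generally for every solenoidal velocity in the critical weak Morrey space. For a line vortex standing on a plane, we obtain a smooth self-similar solution at every Reynolds number. The proof uses a separation of a vortex core from a subcritical background, resembling the one that Wang, Yue and Zhang used for a point vortex in a half-plane.
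\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem and main result}

In this paper we study a vortex filament which is released in a viscous fluid bounded by a rigid wall. Throughout, $\Omega$ is either the half-space $\R^3_+=\{x_3>0\}$ or a bounded connected open subset of $\R^3$ with smooth boundary. With the viscosity normalized to $1$, the velocity $u$ and the pressure $p$ solve
\begin{equation}\label{NS}
\left\{
\begin{aligned}
\pa_tu-\Delta u+u\cdot\na u+\na p&=0,\quad x\in\Omega,\\
\dv u&=0,\quad x\in\Omega,\\
u|_{\pa\Omega}=0,\qquad u|_{t=0}&=u_0.
\end{aligned}
\right.
\end{equation}
The initial vorticity is the restriction to $\Omega$ of a vector-valued Radon measure $\mu$ on $\R^3$ with
\begin{equation}\label{mu}
\dv\mu=0,\qquad \|\mu\|_{\mathcal M}:=\sup_{x\in\R^3,\,R>0}R^{-1}|\mu|(B(x,R))<\infty .
\end{equation}
The model case is $\mu=\alpha\delta_\gamma$, where $\langle\delta_\gamma,\varphi\rangle=\int_\gamma\varphi\cdot d\ell$ and $\alpha\in\R$ is the circulation. Here $\gamma$ is any curve without endpoints in $\R^3$ whose length in every ball is bounded by a fixed multiple of the radius. If $\gamma$ leaves $\Omega$, the filament ends on the wall. The corresponding velocity is
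\begin{equation}\label{BS}
u_0=\PP\big(BS[\mu]\big),\qquad BS[\mu](x)=\frac1{4\pi}\int_{\R^3}\frac{d\mu(y)\times(x-y)}{|x-y|^3},
\end{equation}
where $\PP$ is the Helmholtz projection of $\Omega$. For example, a line vortex standing on a plane is given by
\begin{equation}\label{line}
\Omega=\R^3_+,\qquad u_0(x)=\frac{\alpha}{2\pi}\,\frac{(-x_2,x_1,0)}{x_1^2+x_2^2}.
\end{equation}
These data are critical, and they do not become small at small scales. They also have infinite energy near every point of the filament. To our knowledge it has been open whether \eqref{NS} has any solution for large $|\alpha|$, even for a short time. The one exception is a straight filament parallel to a flat wall, which is a planar problem.

In $\R^3$, Giga and Miyakawa \cite{GM} solved the Cauchy problem when $\|\mu\|_{\mathcal M}$ is small. We refer to \cite{FIV} for the motion of filaments in this regime. Circular filaments of any circulation were treated by Feng and \v Sver\'ak \cite{FS} and by Gallay and \v Sver\'ak \cite{GS}. Bedrossian, Germain and Harrop-Griffiths \cite{BGH} proved, for any circulation, global well-posedness near a straight filament and local well-posedness for smooth closed curves without self-intersections. Their proof rests on the linearization at the Oseen vortex, following the planar theory of Gallay and Wayne \cite{GW} and of Gallagher and Gallay \cite{GG}. Global weak solutions for large data in $\dot B^{-1+3/q}_{q,\infty}(\R^3)$, $3<q<\infty$, are due to Albritton and Barker \cite{AB}, but these spaces do not contain filaments.

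In $\R^3_+$, weak solutions of infinite energy were constructed by Maekawa, Miura and Prange \cite{MMP} and by Bradshaw, Kukavica and O\.za\'nski \cite{BKO}. Large self-similar solutions were obtained by Korobkov and Tsai \cite{KT} and by Bradshaw and Tsai \cite{BT}, after the work of Jia and \v Sver\'ak \cite{JS} in $\R^3$. All these results require $u_0\in L^2_{loc}$. Large self-similar solutions with locally infinite energy were recently found in $\R^2$ \cite{AGKR,GLX}.

For a point vortex in a half-plane, Abe \cite{Abe} needed a small circulation. This restriction was removed by Wang, Yue and Zhang and, independently, by Dalibard and Gallay.

\begin{theorem}[\cite{WYZ,DG}]
For every $\alpha\in\R$ and $X_0\in\R^2_+$, the Navier-Stokes equations in $\R^2_+$ with the non-slip condition and initial vorticity $\alpha\delta_{X_0}$ have a global solution. It is unique in a class of solutions which are close to the Oseen vortex for small times.
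\end{theorem}

Both proofs use the explicit profile of the vortex and its positive distance from the wall. Neither is available at a corner of a filament, or at a point where it meets the wall.

We work with the scale-invariant weak Morrey quasi-norm
\begin{equation}\label{weak}
[u_0]:=\sup_{x\in\R^3,\ R,\lambda>0}\lambda\Big(R^{-1}\big|\{y\in\Omega\cap B(x,R):|u_0(y)|>\lambda\}\big|\Big)^{1/2}.
\end{equation}
A field $g\in L^1_{loc}(\overline\Omega)$ is called \emph{solenoidal} if $\int_\Omega g\cdot\na\varphi=0$ for all $\varphi\in C_c^\infty(\R^3)$. We call $(u,p)$ a \emph{global suitable weak solution} of \eqref{NS} if the following holds for all compact intervals $I\subset(0,\infty)$ and all sets $D=\Omega\cap B(0,R)$.
\begin{enumerate}[label=(\alph*)]
\item We have $u\in L^\infty(I;L^2(D))\cap L^2(I;H^1(D))$, $p\in L^{4/3}(I;L^2(D))$ and $\pa_tu,\na^2u,\na p\in L^{4/3}(I;L^{6/5}(D))$. The equations hold almost everywhere, and $u$ has zero trace on $\pa\Omega$.
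\item The local energy inequality holds up to the boundary: for $0\le\varphi\in C_c^\infty((0,\infty)\times\R^3)$,
\[
2\int_0^\infty\!\!\int_\Omega\varphi|\na u|^2\le\int_0^\infty\!\!\int_\Omega|u|^2(\pa_t\varphi+\Delta\varphi)+(|u|^2+2p)\,u\cdot\na\varphi .
\]
\item As $t\to0^+$, $u(t)\to u_0$ in $L^q(D)$ for every $1\le q<2$.
\end{enumerate}

Let $S(t)$ denote the Stokes semigroup. Our main result has no smallness or symmetry assumption.

\begin{theorem}\label{main}
Let $u_0$ be solenoidal with $[u_0]<\infty$, and set $A=\max\{1,[u_0]\}$.
\begin{enumerate}[label=(\arabic*)]
\item The system \eqref{NS} has a global suitable weak solution. With $\Lambda=C(\Omega)A^{10}$, it satisfies
\begin{equation}\label{mainest}
\int_{\Omega\cap B(x,R)}|u(t)-S(t)u_0|^2\le\Lambda R\qquad\text{for all }x\in\R^3,\ R\ge\Lambda\sqrt t .
\end{equation}
This holds for all $t>0$ if $\Omega=\R^3_+$, and for $0<t\le\Lambda^{-2}$ if $\Omega$ is bounded. In the bounded case we also have $\|u(t)\|_{L^2}^2+2\int_s^t\|\na u\|_{L^2}^2\le\|u(s)\|_{L^2}^2$ for almost all $s>0$ and all $t>s$.
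\item If $\Omega=\R^3_+$ and $u_0$ is homogeneous of degree $-1$, the solution can be chosen of the form $u(t,x)=t^{-1/2}V(x/\sqrt t)$ with $V\in C^\infty(\overline{\R^3_+})$. If $u_0$ is also axisymmetric, $V$ can be chosen axisymmetric.
\end{enumerate}
\end{theorem}

The field \eqref{BS} satisfies $[u_0]\le C\|\mu\|_{\mathcal M}$ by Lemma \ref{filament}. This gives the following answer to the problem above.

\begin{corollary}
For every measure $\mu$ as in \eqref{mu}, the system \eqref{NS} with initial data \eqref{BS} has a global suitable weak solution. For every $\alpha\in\R$, the line vortex \eqref{line} generates an axisymmetric self-similar solution which is smooth in $(0,\infty)\times\overline{\R^3_+}$.
\end{corollary}

\begin{remark}
The steady counterpart of \eqref{line} is the subject of Goldshtik's paradox \cite{Gold}; see also Serrin \cite{Serrin}. A line vortex maintained above a non-slip plane drives a steady conical flow with finite axial velocity only if the Reynolds number is below a critical value. The corollary shows that the initial value problem has no such threshold.
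\end{remark}

\begin{remark}
For a filament, one cannot take $q=2$ in {\rm(c)}. In a bounded domain the energy of $u(t)$ tends to infinity as $t\to0$, while that of $u(t)-S(t)u_0$ stays bounded by \eqref{mainest}. As in \cite{WYZ}, there is an initial layer. By {\rm(c)}, the vorticity converges in $\mathcal D'(\R^3)$ to the curl of the zero extension of $u_0$. This is $\mu|_\Omega$ plus a distribution on $\pa\Omega$ which records the slip of $u_0$.
\end{remark}

\begin{remark}
We make no claim of uniqueness, and we prove smoothness only in the self-similar case. A priori bounds in terms of a large critical norm cannot be expected in general: Palasek \cite{Pal} found periodic data which are bounded in $BMO^{-1}$ and generate arbitrarily large solutions. Our proof uses the fact that the energy of data with $[u_0]<\infty$ diverges only logarithmically.
\end{remark}

\subsection{Main strategies}

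Let $U(t)=S(t)u_0$ and $w=u-U$. Scaling allows only $\|\na U(t)\|_{L^\infty}\le CA/t$. The energy estimate for $w$ therefore loses a factor $(t/\eps)^{CA}$ between the times $\eps$ and $t$, and it gives nothing as $\eps\to0$.

The key idea of \cite{WYZ} is that only the vortex core is critical. The rest of the flow, including the initial layer, has a velocity $U^b$ with $\sqrt t\,\|U^b\|_{L^\infty}\ll1$ however large the circulation is. It is thus a perturbation, and the core can be handled by a separate argument which needs no smallness. Our proof has a similar structure. In \cite{WYZ} the two parts are separated in space. Since our filament may touch the wall, we separate them by amplitude, in the manner of Calder\'on \cite{Cal}:
\[
u=v+W_\rho,\qquad W_\rho(t)=S(t)\big(u_0\one_{\{|u_0|\le A/\rho\}}\big).
\]
The background $W_\rho$ carries its own initial layer and satisfies $\sqrt t\,\|W_\rho\|_{L^\infty}\le CA(\sqrt t/\rho)^{1/2}$.

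For the core $v$ there is no profile at which to linearize, so the semigroup argument of \cite{WYZ} does not apply. {\bf We show that the core dissipates its energy before it can pass it to larger scales.} Suppose that, up to a time $t_0$, the energy of $w(t)$ in balls of radius $R\gtrsim M\sqrt t$ is at most $MR$. We keep one splitting on a long interval $[t_0,T]$, with $T=e^Nt_0$ and $\rho\sim M\sqrt T$. Per unit length, we have the following bounds.
\begin{enumerate}[label=(\roman*)]
\item The energy of $v-w$ is at most of order $A^2N$.
\item The total dissipation is at most of order $M$. Hence, at some time $t_1$, the energy of $v$ at scales below $L\sqrt{t_1}$ is at most of order $L^2M/N$.
\item Since the nonlinear term is a divergence, the energy of $w(t_1)$ at scales above $L\sqrt{t_1}$ is at most of order $M^3/L^5$.
\end{enumerate}
All three are much smaller than $M$ if
\[
M^{4/5}\ll L^2\ll N\ll M/A^2 ,
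\]
which can be arranged once $M\gg A^{10}$. The bound on $w$ then improves at time $T$, and it can be iterated. The logarithmic bound (i) for a frozen background goes back to Gallay and Maekawa \cite{GMa}. Steps (ii) and (iii) are a localized form of the Fourier splitting of Schonbek \cite{Sch} and Wiegner \cite{Wie}.

The margin between the exponents $4/5$ and $1$ is narrow, so we need a local energy estimate of Lemari\'e-Rieusset's type \cite{LR} which holds up to the wall at the radius $\rho\sim M\sqrt T$. The obstacle is the pressure. Its nonlinear part is estimated by maximal regularity, as in \cite{SvW}, but in the weighted spaces of Fr\"ohlich \cite{F1,F2}. Its linear part depends only on the vorticity in a thin layer along the wall, and the small volume of this layer gives the required gain.

\subsection{Notations}\label{notations}

\begin{enumerate}[label=(\arabic*)]
\item Functions on $\Omega$ are extended by zero. For a ball $B$, the space $L^q(B)$ means $L^q(\Omega\cap B)$. We write $\dv(b\otimes u)=\sum_j\pa_j(b_ju)$.

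\item For $1\le q<\infty$ and $\rho\ge0$, we set
\[
\|g\|_{q,\rho}:=\sup\Big\{R^{-1/q}\|g\|_{L^q(B(x,R))}:\ x\in\R^3,\ R>0,\ R\ge\rho\Big\}.
\]
Then $\|g\|_{q,\rho}^q\le2\|g\|_{q,2\rho}^q$ and $\|k*g\|_{q,\rho}\le\|k\|_{L^1(\R^3)}\|g\|_{q,\rho}$.

\item To the ball $B(x_0,R)$ we attach the weight $m=m_{x_0,R}=(1+|x-x_0|/R)^{-2}$ and the norm $\|g\|_{L^q(m)}^q=\int_\Omega|g|^qm\,dx$. We have
\begin{equation}\label{dyadic}
\|g\|_{L^q(m)}\le C\sum_{k\ge0}2^{-2k/q}\|g\|_{L^q(B(x_0,2^kR))}\le CR^{1/q}\|g\|_{q,R}.
\end{equation}

\item We write $S(t)g$ for the Stokes flow with initial value $\PP g$. The mapping properties of $\PP$ and $S(t)$ in the norms above are recalled in Lemma \ref{stokes}.

\item We fix a smooth vector field $X$ and a length $r_\Omega$. For the half-space, $X=2e_3$ and $r_\Omega=\infty$. For a bounded domain, $X=3\na\dist(\cdot,\pa\Omega)$ near $\pa\Omega$, and $r_\Omega\le1$ is so small that the following holds. For all $x\in\Omega$ and $0<\ell\le r_\Omega$, we have $B(x+\ell X(x),2\ell)\subset\Omega$, and $x$ is the vertex of a cone in $\Omega$ with fixed aperture and height $\ell$. Both properties also hold in the half-space.

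\item The constants $C,C_0,C_1$ depend only on $\Omega$ and on Lebesgue exponents. In particular they do not depend on $A$, nor on the parameters $\eps,\sigma,K,M$ introduced below.
\end{enumerate}

\section{Approximate solutions and energy functionals}

From now on $u_0$ and $A$ are as in Theorem \ref{main}, and $U(t)=S(t)u_0$. By \eqref{weak}, $\int_{B(x,R)}|u_0|^q\le CA^qR^{3-q}$ for $1<q<2$. Hence $u_0\in L^q(m)$, and $U$ is well defined.

\subsection{Approximate solutions}

We keep the initial data and regularize the transport velocity. For $0<\eps<1$ and $0\le\sigma\le1$, consider the operators
\[
\text{(I)}\quad\T_tg=\one_{\{t>\eps\}}S(\eps)\big(\one_{\{|x|<1/\eps\}}g\big),\qquad
\text{(II)}\quad\T_tg=\sigma S(\eps t)\big(\one_{\{|x|<\sqrt t/\eps\}}g\big).
\]
The second one respects the scaling; a mollification at scale $\sqrt t$ was used for this purpose in \cite{CW}. In both cases Lemma \ref{stokes} gives, for $1<q<\infty$,
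\begin{equation}\label{T}
\|\T_tg\|_{L^q(m)}\le C\|g\|_{L^q(m)},\qquad\|\T_tg\|_{q,\rho}\le C\|g\|_{q,\rho}.
\end{equation}

An \emph{approximate solution} is a field $u=U+w$ with the following properties. The remainder $w\in C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1_0)$ is solenoidal. With $b=\T_tu$, we have $b\otimes u\in L^2_{loc}([0,\infty);L^2)$, and $w$ is the weak solution of the Stokes system
\begin{equation}\label{eqw}
\pa_tw-\Delta w+\na p_w=-\dv(b\otimes u),\qquad w|_{t=0}=0 .
\end{equation}
For type (II) we require in addition that $\Omega=\R^3_+$, that $u_0$ is homogeneous of degree $-1$, and that $w(t,x)=t^{-1/2}w(1,x/\sqrt t)$.

On compact subintervals of $(0,\infty)$, the field $b$ is solenoidal and bounded in $H^2\subset L^2\cap L^\infty$, while $U$ and $\na U$ are bounded in $L^\infty$ (see Lemma \ref{velocity}). Therefore $f:=b\cdot\na u$ belongs to $L^2_{loc}((0,\infty);L^2)$, and so do $\pa_tw$ and $\na^2w$. This justifies the energy identities below. Testing \eqref{eqw} with $w$, we get
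\begin{equation}\label{energyw}
\frac d{dt}\|w\|_{L^2}^2+\|\na w\|_{L^2}^2\le\|b\otimes U\|_{L^2}^2 .
\end{equation}

\begin{lemma}\label{typeI}
For every $\eps$ there is an approximate solution of type {\rm(I)}, and $w=0$ on $[0,\eps]$.
\end{lemma}

\begin{proof}
For $t>\eps$ we have $\|b\|_{L^2\cap L^\infty}\le C_{\eps,A}(1+\|w\|_{L^2})$, and the map $w\mapsto b\otimes u$ is Lipschitz on bounded subsets of $L^2$. The energy estimate for the Stokes system and the contraction principle give a local solution with $w(\eps)=0$. It is global by \eqref{energyw} and Gronwall's inequality.
\end{proof}

Solutions of type (II) are constructed in Section \ref{sec:ss}.

\subsection{The core and the background}

For $\rho>0$ we set
\[
W_\rho(t)=S(t)\big(u_0\one_{\{|u_0|\le A/\rho\}}\big),\qquad v=u-W_\rho=w+(U-W_\rho).
\]
Since $W_\rho$ is a Stokes flow, there is a pressure $\pi$ such that
\begin{equation}\label{eqv}
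\pa_tv-\Delta v+\na\pi=-f,\qquad\dv v=0,\qquad v|_{\pa\Omega}=0,
\end{equation}
where
\begin{equation}\label{f}
f=b\cdot\na v+\T_tv\cdot\na W_\rho+\T_tW_\rho\cdot\na W_\rho .
\end{equation}

\subsection{Energy functionals}

Let $K\ge2$ be a large constant, which will be chosen depending only on $\Omega$. For $M\ge M_*:=K^{20}A^{10}$, we define
\begin{equation}\label{param}
L=KM^{2/5},\qquad N=K^3M^{4/5},\qquad T_M=\Big(\frac{r_\Omega}{KM}\Big)^2,\qquad T_*=T_{M_*}.
\end{equation}
Thus $T_M=\infty$ in the half-space. These choices give
\begin{equation}\label{relations}
\frac{L^2}N=\frac1K,\qquad\frac{KM^2}{L^5}=\frac1{K^4},\qquad A^2N\le\frac MK,\qquad\log(KM)\le CN .
\end{equation}
The remainder $w$ is measured by the property
\[
H(M,t):\qquad\|w(t)\|^2_{2,KM\sqrt t}\le M .
\]
Note that $H(M,t)$ implies $H(M',t)$ for $M'\ge M$.

The core is measured on intervals $[t_0,T]$ such that
\begin{equation}\label{window}
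0<t_0<T\le\min\{e^Nt_0,T_M\},\qquad\text{with}\quad\rho=\tfrac12KM\sqrt T,\quad v=u-W_\rho .
\end{equation}
For $t_0\le t\le T$, its energy functional is
\[
E(t):=\sup_{x\in\R^3,\,R\ge\rho}\frac1R\Big(\sup_{t_0\le s\le t}\int_{B(x,R)}|v(s)|^2+\int_{t_0}^t\!\int_{B(x,R)}|\na v|^2\Big).
\]
By \eqref{log} below and \eqref{relations}, the fields $v$ and $w$ are close on such an interval:
\begin{equation}\label{vw}
\|v(t)-w(t)\|_{2,0}^2\le CA^2\big(1+\log(KM)+N\big)\le CK^{-1}M,\qquad t_0\le t\le T .
\end{equation}

The central estimate of the paper is the following.

\begin{proposition}\label{uniform}
If $K=K(\Omega)$ is large enough, every approximate solution of type {\rm(I)} or {\rm(II)} satisfies $H(M_*,t)$ for $0<t\le T_*$.
\end{proposition}

It rests on two results, in which $K$ is large and $M\ge M_*$. The first one says that little energy enters a ball during $[t_0,T]$.

\begin{proposition}\label{flux}
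Assume \eqref{window} and $H(M,t_0)$. Then $E(T)\le CM$. Moreover, for all $x_0\in\R^3$, $R\ge\rho$ and $t_1\in[t_0,T]$,
\[
\int_{B(x_0,R)}|v(T)|^2\le\int_{B(x_0,2R)}|v(t_1)|^2+CK^{-1/3}MR .
\]
\end{proposition}

The second one says that every ball contains little energy at some intermediate time.

\begin{proposition}\label{goodtime}
Assume \eqref{window} with $T=e^Nt_0$, and assume $H(M,t)$ for all $t\in(0,t_0]$. Then for all $x_0\in\R^3$ and $R\ge\rho$ there is $t_1\in(t_0,T)$ such that
\[
\int_{B(x_0,2R)}|v(t_1)|^2\le CK^{-1}MR .
\]
\end{proposition}

These two propositions are proved in Sections \ref{sec:flux} and \ref{sec:core}.

\begin{proof}[Proof of Proposition \ref{uniform}]
Under the assumptions of Proposition \ref{goodtime}, the two propositions and \eqref{vw} give $\|w(T)\|_{2,\rho}^2\le CK^{-1/3}M$. We fix $K$ so large that $CK^{-1/3}\le\frac12$. Since $\rho=K\frac M2\sqrt T$, we obtain, for $M\ge M_*$ and $T\le T_M$,
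\begin{equation}\label{step}
H(M,t)\ \text{ for all }t\le e^{-N}T\quad\Longrightarrow\quad H(M/2,T).
\end{equation}

For type (I), the property $H(M_*,t)$ holds for $t\le\eps$ because $w=0$ there. By \eqref{step} and induction on $j$, it holds for $t\le\min\{e^{jN}\eps,T_*\}$ and every $j\in\mathbb N$.

For type (II) we have $T_M=\infty$, and $H(M,t)$ does not depend on $t$ by self-similarity. Since $w(1)\in L^2$, it holds with $M=2^jM_*$ for some $j$. Applying \eqref{step} $j$ times, we reach $M_*$.
\end{proof}

\section{Estimates of the velocity via the Stokes semigroup}

The next lemma shows that the background is subcritical for $t\ll\rho^2$, and that the rest of the Stokes flow has logarithmic energy.

\begin{lemma}\label{velocity}
For $0<t\le r_\Omega^2$, $\rho>0$ and $2<q<\infty$, we have
\begin{align}
\|W_\rho(t)\|_{q,0}+\sqrt t\,\|\na W_\rho(t)\|_{q,0}&\le CA\rho^{\frac2q-1},\label{Wq}\\
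\|W_\rho(t)\|_{L^\infty}+\sqrt t\,\|\na W_\rho(t)\|_{L^\infty}&\le CA\rho^{-1/2}t^{-1/4},\label{Winf}\\
t^{1/4}\|U(t)\|_{4,0}+\sqrt t\,\|U(t)\|_{L^\infty}+t\|\na U(t)\|_{L^\infty}&\le CA.\label{U}
\end{align}
If $\rho\ge\sqrt t$, then also
\begin{equation}\label{log}
\|U(t)-W_\rho(t)\|_{2,0}^2\le CA^2\Big(1+\log\frac\rho{\sqrt t}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Integrating the bound \eqref{weak} on the distribution function, we find for $r\le\rho$
\begin{equation}\label{layers}
\begin{gathered}
\|u_0\one_{\{|u_0|\le A/\rho\}}\|_{q,0}\le CA\rho^{\frac2q-1},\qquad
\|u_0\one_{\{|u_0|>A/r\}}\|_{5/3,0}\le CAr^{1/5},\\
\|u_0\one_{\{A/\rho<|u_0|\le A/r\}}\|^2_{2,0}\le A^2\big(1+2\log(\rho/r)\big).
\end{gathered}
\end{equation}
The first inequality and Lemma \ref{stokes} give \eqref{Wq}.

Next we use the embeddings $W^{2,5/3}\subset L^\infty$ and $W^{1,4}\subset L^\infty$ on cones of height $\sqrt t$ in $\Omega$. The mean of $|g|^q$ on such a cone is at most $Ct^{-1}\|g\|_{q,0}^q$. Together with Lemma \ref{stokes}, this yields
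\begin{equation}\label{smoothing}
\|S(t)g\|_{L^\infty}\le Ct^{-3/5}\|g\|_{5/3,0},\qquad
\|S(t)g\|_{L^\infty}+\sqrt t\,\|\na S(t)g\|_{L^\infty}\le Ct^{-1/4}\|g\|_{4,0}.
\end{equation}
The second bound gives \eqref{Winf}.

Let $Z=U(t)-W_{\sqrt t}(t)=S(t)(u_0\one_{\{|u_0|>A/\sqrt t\}})$. By \eqref{layers} and \eqref{smoothing}, $\|Z\|_{5/3,0}\le CAt^{1/10}$ and $\|Z\|_{L^\infty}\le CAt^{-1/2}$. By interpolation,
\[
\|Z\|_{2,0}\le CA,\qquad\|Z\|_{4,0}\le CAt^{-1/4}.
\]
The last inequality in \eqref{layers}, with $r=\sqrt t$, bounds $W_{\sqrt t}(t)-W_\rho(t)$, and \eqref{log} follows. The first two terms in \eqref{U} are bounded by writing $U(t)=Z+W_{\sqrt t}(t)$. For the third one, we apply \eqref{smoothing} to $U(t)=S(t/2)U(t/2)$.
\end{proof}

\section{Proof of Theorem \ref{main}: existence part}\label{sec:existence}

Let $u^\eps=U+w^\eps$ be the approximate solutions given by Lemma \ref{typeI}. The argument of this section applies equally to a family of type (II) with $\sigma=1$. We have
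\begin{equation}\label{equ}
\pa_tu^\eps-\Delta u^\eps+\na p^\eps=-f^\eps,\qquad f^\eps=b^\eps\cdot\na u^\eps,\qquad b^\eps=\T_t^\eps u^\eps,
\end{equation}
where $p^\eps(t)$ is normalized to have zero mean on a fixed ball in $\Omega$. We write $B_R=B(0,R)$.

\subsection{Uniform bounds}

\begin{lemma}\label{bounds}
For every compact interval $I\subset(0,\infty)$ and every $R\ge1$, we have, uniformly in $\eps$,
\begin{gather}
\|u^\eps\|_{L^\infty(I;L^2(B_R))}+\|\na u^\eps\|_{L^2(I\times B_R)}+\|(\pa_tu^\eps,\na^2u^\eps,\na p^\eps)\|_{L^{4/3}(I;L^{6/5}(B_R))}\le C_{A,I,R},\label{b1}\\
\|u^\eps\|_{L^4(I;L^3(B_R))}\le C_{A,I}R^{1/2}.\label{b2}
\end{gather}
Moreover, for $0<T\le T_*$ and $R\ge KM_*\sqrt T$,
\begin{equation}\label{b3}
\|w^\eps(T)\|_{L^{6/5}(B_R)}\le CM_*R\,T^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T\le T_*$. By Proposition \ref{uniform} we can apply Proposition \ref{flux} with $M=M_*$ and $t_0=T/4$, so $E(T)\le CM_*$. Lemma \ref{nonlinear} below then gives $\|v\|_{L^4(T/4,T;L^3(B_R))}\le C(M_*R)^{1/2}$ and
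\begin{equation}\label{b4}
\|f^\eps\|_{L^{4/3}(T/4,T;L^{6/5}(m_{0,R}))}\le CM_*R,\qquad R\ge KM_*\sqrt T .
\end{equation}
We write $v(t)=S(t-t_0)v(t_0)-\int_{t_0}^tS(t-s)f^\eps(s)\,ds$. Lemma \ref{stokes} bounds $\pa_tv$ and $\na^2v$ in $L^{4/3}(T/2,T;L^{6/5}(B_R))$. The field $W_\rho$ does not depend on $\eps$, and it is controlled by \eqref{Wq}, \eqref{layers} and Lemma \ref{stokes}. Using \eqref{equ} for $\na p^\eps$, we obtain \eqref{b1} and \eqref{b2} for $I=[T/2,T]$, and hence for all compact $I\subset(0,T_*]$.

If $\Omega$ is bounded, we also have to treat later times. The norm $\|u^\eps(T_*/2)\|_{L^2}$ is uniformly bounded. The energy equality for \eqref{equ} then bounds $u^\eps$ in $L^\infty L^2\cap L^2H_0^1\subset L^4L^3$ on $[T_*/2,\infty)$. So $f^\eps$ is bounded in $L^{4/3}L^{6/5}$ there, and Lemma \ref{stokes} applies as before.

Finally, $w^\eps(s)\to0$ in $L^2$ as $s\to0$. Duhamel's formula and \eqref{b4}, used on the intervals $[4^{-k-1}T,4^{-k}T]$, give
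\[
\|w^\eps(T)\|_{L^{6/5}(B_R)}\le C\int_0^T\|f^\eps\|_{L^{6/5}(m_{0,R})}\,ds\le CM_*R\sum_{k\ge0}(4^{-k}T)^{1/4}.
\]
This is \eqref{b3}.
\end{proof}

\subsection{Passage to the limit}

\underline{Convergence of the velocity.}
By \eqref{b1} and the Aubin-Lions lemma, a subsequence converges to a limit $u$ in $L^2(I;L^2(B_R))$ for all $I$ and $R$. The bound on $\pa_tu^\eps$ also gives $u^\eps(t)\rightharpoonup u(t)$ in $L^2(B_R)$ for every $t>0$. The sequence is bounded in $L^\infty(I;L^2(B_R))$ and in $L^{10/3}(I\times B_R)$, so it converges strongly in $L^4(I;L^2(B_R))$ and in $L^3(I\times B_R)$. By the Sobolev-Poincar\'e inequality, we may also assume that $p^\eps\rightharpoonup p$ in $L^{4/3}(I;L^2(B_R))$.

\smallskip
\underline{Convergence of the transport field.}
Let $m=m_{0,1}$. By \eqref{b2}, the norm of $u^\eps\one_{\{|x|>2^j\}}$ in $L^3(I;L^3(m))$ is at most $C_{A,I}\sum_{k\ge j}2^{-2k/3}2^{k/2}$. Hence $u^\eps\to u$ in $L^3(I;L^3(m))$. We write
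\[
b^\eps-u=\T^\eps_t(u^\eps-u)+(\T_t^\eps u-u).
\]
The first term tends to zero in $L^3(I;L^3(m))$ by \eqref{T}. So does the second, by dominated convergence, because $u(t)$ is solenoidal and $S$ is strongly continuous.

\smallskip
\underline{The equations.}
We can now pass to the limit in \eqref{equ}, which gives (a). The approximate solutions satisfy (b) as an equality, with the flux $|u^\eps|^2b^\eps+2p^\eps u^\eps$. Its right-hand side converges, and its left-hand side is weakly lower semicontinuous. This gives (b). If $\Omega$ is bounded, we may assume that $u^\eps(s)\to u(s)$ in $L^2$ for almost every $s$, and the global energy inequality follows in the same way. Proposition \ref{uniform} gives \eqref{mainest} with $\Lambda=KM_*/\min\{1,r_\Omega\}$.

\smallskip
\underline{Initial condition.}
As $t\to0$, the field $u(t)-U(t)$ stays bounded in $L^2(B_R)$ by \eqref{mainest}, and it tends to zero in $L^{6/5}(B_R)$ by \eqref{b3}. It therefore tends to zero in $L^q(B_R)$ for all $q<2$. Since $U(t)\to\PP u_0=u_0$ in $L^q(m)$ for $1<q<2$, we obtain (c). This proves part (1) of Theorem \ref{main}. \qed

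\section{Energy estimates up to the boundary}\label{sec:flux}

In this section we prove Proposition \ref{flux}. We assume \eqref{window}, and we write
\[
W=W_\rho,\qquad\kappa=\frac{\sqrt T}\rho=\frac2{KM}\le1 .
\]
By \eqref{log} at time $t_0/2$ and Lemma \ref{stokes}, the field $U-W$ and its first derivatives in $t$ and $x$ are bounded in $\|\cdot\|_{2,0}$ on $[t_0,T]$. Also $\|g\|_{2,\rho}\le\rho^{-1/2}\|g\|_{L^2}$, which applies to $w$ and $\na w$. Therefore $E$ is finite and continuous on $[t_0,T]$.

In the next three lemmas we fix $t\in(t_0,T]$ and write $I=(t_0,t)$ and $E=E(t)$. The point $x_0$ and the radius $R\ge\rho$ are arbitrary, with $B=B(x_0,R)$ and $m=m_{x_0,R}$.

\subsection{Estimates of the nonlinear term}

\begin{lemma}\label{nonlinear}
We have
\begin{align}
\|v\|_{L^4(I;L^3(B))}+\|b\|_{L^4(I;L^3(B))}&\le CR^{1/2}(E+A^2)^{1/2},\label{L43}\\
\|f\|_{L^{4/3}(I;L^{6/5}(m))}&\le CR(E+A^2).\label{fest}
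\end{align}
\end{lemma}

\begin{proof}
The zero extension of $v$ belongs to $H^1_{loc}(\R^3)$, so
\[
\|v\|_{L^3(B)}^4\le C\|v\|_{L^2(B)}^2\big(\|\na v\|_{L^2(B)}^2+R^{-2}\|v\|_{L^2(B)}^2\big).
\]
Since $T\le R^2$, this gives $\|v\|_{L^4(I;L^3(B))}\le C(RE)^{1/2}$. By \eqref{T} and \eqref{dyadic},
\[
\|\T_sv\|_{L^4(I;L^3(B))}\le C\sum_{k\ge0}2^{-2k/3}(2^kRE)^{1/2}\le C(RE)^{1/2}.
\]
By \eqref{Wq} and $T^{1/4}\le\rho^{1/2}$,
\[
\|\T_sW\|_{L^4(I;L^3(B))}\le CAT^{1/4}(R/\rho)^{1/3}\le CAR^{1/2}.
\]
As $b=\T_sv+\T_sW$, we have proved \eqref{L43}.

We now estimate the three terms of \eqref{f} on $B$. For the first one,
\[
\|b\cdot\na v\|_{L^{4/3}(I;L^{6/5}(B))}\le\|b\|_{L^4(I;L^3(B))}\|\na v\|_{L^2(I\times B)}\le CR(E+A^2).
\]
For the other two, \eqref{T} and \eqref{Wq} give at time $s$
\begin{align*}
\|\T_sv\cdot\na W\|_{L^{6/5}(B)}&\le\|\T_sv\|_{L^2(B)}\|\na W\|_{L^3(B)}\le Cs^{-1/2}(RE)^{1/2}A(R/\rho)^{1/3},\\
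\|\T_sW\cdot\na W\|_{L^{6/5}(B)}&\le\|\T_sW\|_{L^{12/5}(B)}\|\na W\|_{L^{12/5}(B)}\le Cs^{-1/2}A^2R^{5/6}\rho^{-1/3}.
\end{align*}
Since $\|s^{-1/2}\|_{L^{4/3}(0,T)}\le C\rho^{1/2}$ and $\rho\le R$, we conclude that $\|f\|_{L^{4/3}(I;L^{6/5}(B))}\le CR(E+A^2)$. This holds for every radius $2^kR$, and $\sum_k2^{-5k/3}2^k<\infty$. So \eqref{fest} follows from \eqref{dyadic}.
\end{proof}

\subsection{Estimates of the pressure}

\begin{lemma}\label{pressure}
The pressure in \eqref{eqv} satisfies
\[
\|\na\pi\|_{L^1(I;L^{6/5}(m))}\le CR^{3/2}\Big(\kappa^{1/2}(E+A^2)+\kappa^{1/3}E^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
We split $v=v_1+v_2$ with
\[
v_1(s)=S(s-t_0)v(t_0),\qquad v_2(s)=-\int_{t_0}^sS(s-s')f(s')\,ds'.
\]
Then $\na\pi=\na\pi_1+\na\pi_2$, where $\na\pi_1=(\mathrm{Id}-\PP)\Delta v_1$ and $\na\pi_2=\Delta v_2-\pa_sv_2-f$.

\smallskip
\underline{The nonlinear part.} By H\"older's inequality in time, \eqref{maxreg} and \eqref{fest},
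\[
\|\na\pi_2\|_{L^1(I;L^{6/5}(m))}\le CT^{1/4}R(E+A^2)\le C\kappa^{1/2}R^{3/2}(E+A^2).
\]

\underline{The linear part.} Fix $s\in I$, and let $\delta=\sqrt{s-t_0}$ and $\omega_1=\curl v_1(s)$. Choose a Lipschitz function $0\le\theta\le1$ with $|\na\theta|\le1/\delta$, equal to $1$ where $\dist(x,\pa\Omega)\le\delta$ and to $0$ where $\dist(x,\pa\Omega)\ge2\delta$. The field $\curl((1-\theta)\omega_1)$ is solenoidal and belongs to $L^2(m)$. Since $\Delta v_1=-\curl\omega_1$, we obtain
\[
\na\pi_1=-(\mathrm{Id}-\PP)\curl(\theta\omega_1).
\]
By Lemma \ref{stokes},
\[
\|\curl(\theta\omega_1)\|_{2,\rho}\le C\|\na^2v_1\|_{2,\rho}+C\delta^{-1}\|\na v_1\|_{2,\rho}\le C\delta^{-2}E^{1/2}.
\]
For $R'\ge\rho$, the support of $\theta$ meets $B(x_0,R')$ in a set of volume at most $C\delta R'^2$. H\"older's inequality gives
\[
\|\curl(\theta\omega_1)\|_{L^{6/5}(B(x_0,R'))}\le C(\delta R'^2)^{1/3}\delta^{-2}(R'E)^{1/2}=C\delta^{-5/3}R'^{7/6}E^{1/2}.
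\]
As $7/6<5/3$, we can sum over $R'=2^kR$ in \eqref{dyadic}. Since $\PP$ is bounded on $L^{6/5}(m)$, we find
\[
\|\na\pi_1(s)\|_{L^{6/5}(m)}\le C(s-t_0)^{-5/6}R^{7/6}E^{1/2}.
\]
It remains to integrate in $s$ and to use $T^{1/6}\le\kappa^{1/3}R^{1/3}$.
\end{proof}

\subsection{Estimate of $E(t)$}

Let $\varphi\in C_c^\infty(B(x_0,2R))$ satisfy $0\le\varphi\le1$, $\varphi=1$ on $B$, and $|\na^k\varphi|\le CR^{-k}$ for $k=1,2$.

\begin{lemma}\label{local}
For $t_0\le t_1\le t_2\le t$, we have
\[
\int\varphi|v(t_2)|^2+2\int_{t_1}^{t_2}\!\!\int\varphi|\na v|^2\le\int\varphi|v(t_1)|^2+CR\Big(\kappa^{1/2}(E+A^2)^{3/2}+\kappa^{1/3}E\Big).
\]
\end{lemma}

\begin{proof}
We multiply \eqref{eqv} by $2\varphi v$ and integrate over $\Omega$. There are no boundary terms because $v|_{\pa\Omega}=0$. For any function $c(s)$, we get
\begin{align*}
\frac d{ds}\int\varphi|v|^2+2\int\varphi|\na v|^2
&=\int|v|^2\Delta\varphi+\int|v|^2\,b\cdot\na\varphi+2\int(\pi-c)\,v\cdot\na\varphi\\
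&\quad-2\int\varphi\,v\cdot(\T_sv\cdot\na W)-2\int\varphi\,v\cdot(\T_sW\cdot\na W)=:\sum_{i=1}^5I_i .
\end{align*}
Clearly $\int_I|I_1|\le C\kappa^2RE$. By \eqref{L43},
\[
\int_I|I_2|\le CR^{-1}T^{1/4}R^{3/2}(E+A^2)^{3/2}\le C\kappa^{1/2}R(E+A^2)^{3/2}.
\]
For $I_3$ we use the scale-invariant Sobolev-Poincar\'e inequality in $\Omega$. For a suitable $c(s)$, it gives
\[
\|\pi-c\|_{L^2(B(x_0,2R))}\le C\|\na\pi\|_{L^{6/5}(B(x_0,CR))}\le C\|\na\pi\|_{L^{6/5}(m)}.
\]
Hence, by Lemma \ref{pressure},
\[
\int_I|I_3|\le CR^{-1}(RE)^{1/2}\|\na\pi\|_{L^1(I;L^{6/5}(m))}\le CR\Big(\kappa^{1/2}(E+A^2)^{3/2}+\kappa^{1/3}E\Big).
\]
The last two terms are small because the background is subcritical. By \eqref{Winf}, and by \eqref{Wq} with $q=4$,
\begin{align*}
\int_I|I_4|&\le CRE\int_0^TA\rho^{-1/2}s^{-3/4}\,ds\le C\kappa^{1/2}RAE,\\
\int_I|I_5|&\le CRE^{1/2}\int_0^TA^2\rho^{-1}s^{-1/2}\,ds\le C\kappa RA^2E^{1/2}.
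\end{align*}
The lemma follows by adding the five bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flux}]
Since $KM\sqrt{t_0}\le2\rho$, the assumption $H(M,t_0)$ gives $\|w(t_0)\|_{2,\rho}^2\le2M$. By \eqref{vw}, $E(t_0)\le CM$. Lemma \ref{local} with $t_1=t_0$ gives, for some $C_0\ge1$,
\[
E(t)\le C_0E(t_0)+C_0\Big(\kappa^{1/2}(E(t)+A^2)^{3/2}+\kappa^{1/3}E(t)\Big).
\]
Choose $C_1$ such that $C_0E(t_0)\le\frac12C_1M$. Recall that $\kappa=2/(KM)$ and $A^2\le M$. As long as $E(t)\le C_1M$, we therefore have
\begin{equation}\label{small}
\kappa^{1/2}(E(t)+A^2)^{3/2}+\kappa^{1/3}E(t)\le CK^{-1/3}M .
\end{equation}
For large $K$ this implies $E(t)\le\frac34C_1M$. Since $E$ is continuous, $E(T)\le C_1M$. The second assertion follows from Lemma \ref{local} with $t_2=t=T$ and from \eqref{small}.
\end{proof}

\section{Energy estimates in the core}\label{sec:core}

In this section we prove Proposition \ref{goodtime}.

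\subsection{A smoothing operator which preserves gradients}

Let $\eta\in C_c^\infty(B(0,1))$ have integral $1$, and let $\eta_\ell=\ell^{-3}\eta(\cdot/\ell)$. For $0<\ell\le r_\Omega$ and $\Phi_\ell(x)=x+\ell X(x)$, we define
\[
(J_\ell g)_i(x)=\sum_j\pa_i\Phi_{\ell,j}(x)\,(\eta_\ell*g_j)(\Phi_\ell(x)),\qquad x\in\Omega .
\]
Since $B(\Phi_\ell(x),2\ell)\subset\Omega$, this makes sense for every vector-valued distribution $g$ on $\Omega$. By the chain rule,
\begin{equation}\label{Jgrad}
J_\ell\na\Pi=\na\big((\eta_\ell*\Pi)\circ\Phi_\ell\big).
\end{equation}
Set $c_0=1+\|X\|_{L^\infty}$ and $k_\ell=\ell^{-3}\one_{B(0,c_0\ell)}$. Moving derivatives onto $\eta_\ell$, we obtain
\begin{equation}\label{Jpoint}
|J_\ell\pa^\beta g|\le C\ell^{-|\beta|}\,k_\ell*|g|,\qquad|\beta|\le2 .
\end{equation}
If the zero extension of $g$ belongs to $H^1_{loc}(\R^3)$, then for almost every $x\in\Omega$
\[
|g(x)-(\eta_\ell*g)(\Phi_\ell(x))|\le C\ell^{-3}\int_{|y-x|<c_0\ell}|g(x)-g(y)|\,dy\le C\int_{|y-x|<c_0\ell}\frac{|\na g(y)|}{|x-y|^2}\,dy .
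\]
Moreover $|\na\Phi_\ell-\mathrm{Id}|\le C\ell/r_\Omega$. For $\ell\le R$, the weight $m=m_{x_0,R}$ varies by a bounded factor on balls of radius $c_0\ell$. So Young's inequality gives
\begin{equation}\label{Jhigh}
\|g-J_\ell g\|_{L^2(m)}\le C\ell\|\na g\|_{L^2(m)}+C\frac\ell{r_\Omega}\|g\|_{L^2(m)},\qquad\ell\le R .
\end{equation}

\subsection{Large scales}

\begin{lemma}\label{low}
Under the assumptions of Proposition \ref{goodtime}, let $t\in[t_0,T]$, $\ell=L\sqrt t$ and $r=KM\sqrt t$. Then
\[
\|\PP J_\ell w(t)\|_{2,r}^2\le CK^{-2}M .
\]
\end{lemma}

\begin{proof}
Note that $\ell\le r\le r_\Omega$. We first claim that
\begin{equation}\label{history}
\|w(s)\|^2_{2,r}\le CM,\qquad0<s\le t .
\end{equation}
For $s\le t_0$ this follows from $H(M,s)$. For $s>t_0$ it follows from Proposition \ref{flux} and \eqref{vw}, applied on the interval $[t_0,s]$.

Integrating \eqref{eqw} in time, we see that
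\[
w(t)-\int_0^t\big(\Delta w-\dv(b\otimes u)\big)\,ds
\]
is the gradient of a distribution on $\Omega$. By \eqref{Jgrad} and \eqref{Jpoint}, its image under $J_\ell$ is a gradient in $L^2(\Omega)$, and $\PP$ annihilates it. Define
\[
g_1=\int_0^t\big(|w|^2+|\T_sw|^2\big)\,ds,\qquad g_2=\int_0^t\big(|U|^2+|\T_sU|^2\big)\,ds .
\]
Then $\int_0^t|b\otimes u|\,ds\le g_1+g_2$, and \eqref{Jpoint} yields
\begin{equation}\label{three}
\|\PP J_\ell w(t)\|_{2,r}\le C\ell^{-2}\int_0^t\|w\|_{2,r}\,ds+C\ell^{-1}\|k_\ell*g_1\|_{2,r}+C\ell^{-1}\|g_2\|_{2,0}.
\end{equation}

By \eqref{history}, the first term on the right is at most $CL^{-2}M^{1/2}$. By \eqref{T} and \eqref{U}, we have $\|g_2\|_{2,0}\le CA^2\sqrt t$, so the third term is at most $CA^2/L$. Both are bounded by $CK^{-1}M^{1/2}$.

For the second term, \eqref{T} and \eqref{history} give $\|g_1\|_{1,r}\le CtM$. Since $\ell\le r$, it follows that
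\[
\|k_\ell*g_1\|_{L^\infty}\le C\ell^{-3}tMr,\qquad\|k_\ell*g_1\|_{1,r}\le CtM .
\]
Multiplying these bounds and using \eqref{relations}, we find
\[
\ell^{-2}\|k_\ell*g_1\|_{2,r}^2\le C\ell^{-5}t^2M^2r=C\frac{KM^3}{L^5}=CK^{-4}M .
\]
Inserting the three estimates in \eqref{three} proves the lemma.
\end{proof}

\subsection{Small scales}

\begin{proof}[Proof of Proposition \ref{goodtime}]
Let $m=m_{x_0,R}$. By Proposition \ref{flux} and \eqref{dyadic},
\[
\sup_{t_0\le t\le T}\|v(t)\|_{L^2(m)}^2+\int_{t_0}^T\|\na v\|_{L^2(m)}^2\,dt\le CMR .
\]
Since $\int_{t_0}^Tdt/t=N$, there is a time $t_1\in(t_0,T)$ such that $w(t_1)\in H^1_0$ and
\[
t_1\|\na v(t_1)\|_{L^2(m)}^2\le CMR/N .
\]
Let $\ell=L\sqrt{t_1}$. Then $\ell\le\rho\le R$ and $\ell/r_\Omega\le M^{-3/5}$. Since $v$ is solenoidal, we can write at time $t_1$
\[
v=\PP(v-J_\ell v)+\PP J_\ell w+\PP J_\ell(v-w).
\]
By \eqref{Jhigh} and \eqref{relations},
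\[
\|\PP(v-J_\ell v)\|_{L^2(m)}^2\le C\Big(\frac{L^2}N+M^{-6/5}\Big)MR\le CK^{-1}MR .
\]
Since $KM\sqrt{t_1}\le2R$, Lemma \ref{low} and \eqref{dyadic} give $\|\PP J_\ell w\|^2_{L^2(m)}\le CK^{-2}MR$. By \eqref{Jpoint} and \eqref{vw}, $\|\PP J_\ell(v-w)\|^2_{L^2(m)}\le CK^{-1}MR$. Hence $\|v(t_1)\|_{L^2(m)}^2\le CK^{-1}MR$. This proves the proposition, because $m\ge\frac19$ on $B(x_0,2R)$.
\end{proof}

\section{Proof of Theorem \ref{main}: self-similar part}\label{sec:ss}

Let $\Omega=\R^3_+$, and let $u_0$ be homogeneous of degree $-1$. Then $U(t,x)=t^{-1/2}\mathcal U(x/\sqrt t)$, and $\mathcal U\in L^\infty$ by \eqref{U}. As in \cite{JS,KT}, we turn the a priori estimate into existence by the Leray-Schauder theorem.

\begin{proposition}\label{typeII}
For every $\eps$ there is an approximate solution of type {\rm(II)} with $\sigma=1$. It can be chosen axisymmetric if $u_0$ is.
\end{proposition}

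\begin{proof}
Let $Z$ be the Hilbert space of solenoidal fields in $H^1_0(\R^3_+)$. For $\mathcal W\in Z$, set
\[
\mathcal B=S(\eps)\big(\one_{\{|x|<1/\eps\}}(\mathcal U+\mathcal W)\big)\in H^2,\qquad\mathcal F=\mathcal B\otimes(\mathcal U+\mathcal W)\in L^2 .
\]
The tensor $F(t,x)=t^{-1}\mathcal F(x/\sqrt t)$ satisfies $\|F(t)\|^2_{L^2}=t^{-1/2}\|\mathcal F\|^2_{L^2}$. So the Stokes system with force $-\dv F$ and zero initial value has a unique solution $z$ in the energy class. By uniqueness, $z$ is self-similar. The energy inequality on $(0,1)$ then gives $\|z(1)\|_{H^1}\le C\|\mathcal F\|_{L^2}$. We define $\Psi(\mathcal W)=z(1)\in Z$. The solutions of $\mathcal W=\sigma\Psi(\mathcal W)$ are exactly the profiles $w(1)$ of approximate solutions of type (II).

\smallskip
\underline{Compactness.} Suppose $\mathcal W_n\rightharpoonup\mathcal W$ in $Z$. Then $\mathcal W_n$ is bounded in $L^4$ and converges in $L^4$ on bounded sets. Hence $\mathcal B_n\to\mathcal B$ in $H^2$. Since $\mathcal B\in L^4$, we also have $\mathcal B\otimes(\mathcal W_n-\mathcal W)\to0$ in $L^2$. Thus $\mathcal F_n\to\mathcal F$ in $L^2$, and $\Psi(\mathcal W_n)\to\Psi(\mathcal W)$ in $Z$. So $\Psi$ is continuous and compact.

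\smallskip
\underline{A priori bound.} Let $\mathcal W=\sigma\Psi(\mathcal W)$ with $\sigma\in[0,1]$. Proposition \ref{uniform} bounds $\mathcal W$ in $L^2(B(0,1/\eps))$, so $\|\mathcal B\|_{L^2}\le C_{\eps,A}$. Integrating \eqref{energyw} over $(0,1)$, we obtain
\[
\|\mathcal W\|_{H^1}\le C\|\mathcal B\|_{L^2}\|\mathcal U\|_{L^\infty}\le C_{\eps,A}.
\]

The Leray-Schauder theorem now gives a fixed point of $\Psi$. All the operators involved commute with rotations about the $x_3$-axis. For axisymmetric $u_0$ we can therefore work in the axisymmetric subspace of $Z$.
\end{proof}

We apply the argument of Section \ref{sec:existence} to these solutions. The limit has all the properties in part (1), and it inherits their symmetries. Thus $u(t,x)=t^{-1/2}V(x/\sqrt t)$, where $V\in H^1_{loc}(\overline{\R^3_+})$ is a weak solution of
\[
-\Delta V+\na P=\tfrac12V+\tfrac12x\cdot\na V-V\cdot\na V,\qquad\dv V=0,\qquad V|_{x_3=0}=0 .
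\]
The right-hand side belongs to $L^{3/2}_{loc}$. The local interior and boundary estimates for the steady Stokes system \cite[Chapter IV]{Galdi} give $V\in W^{2,3/2}_{loc}$. Repeating the argument gives $V\in W^{2,q}_{loc}$ for all $q<3$, then for all $q<\infty$, and finally $V\in C^\infty(\overline{\R^3_+})$. This proves part (2) of Theorem \ref{main}. \qed

\appendix

\section{Auxiliary lemmas}

The weights $m_{x_0,R}$ are translates and dilates of the Muckenhoupt $A_1$ weight $(1+|x|)^{-2}$. So they belong to every class $A_q$, with a constant independent of $x_0$ and $R$. The following result is due to Fr\"ohlich \cite{F0,F1,F2}.

\begin{lemma}\label{stokes}
Let $1<q,\nu<\infty$ and $m\in A_q$. The operators $\PP$ and $S(t)$ extend by continuity to $L^q(m)$, and $S(t)g\to\PP g$ in $L^q(m)$ as $t\to0$. For $t>0$,
\begin{equation}\label{semigroup}
\|\PP g\|_{L^q(m)}+\sum_{k=0}^2t^{k/2}\|\na^kS(t)g\|_{L^q(m)}+t\|\pa_tS(t)g\|_{L^q(m)}\le C\|g\|_{L^q(m)}.
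\end{equation}
For every interval $I=(t_0,T)$, the function $z(t)=\int_{t_0}^tS(t-s)g(s)\,ds$ satisfies
\begin{equation}\label{maxreg}
\|\pa_tz\|_{L^\nu(I;L^q(m))}+\|\na^2z\|_{L^\nu(I;L^q(m))}\le C\|g\|_{L^\nu(I;L^q(m))}.
\end{equation}
The constants depend only on $\Omega$, $q$, $\nu$ and an upper bound for the $A_q$ constant of $m$.
\end{lemma}

We add three comments on the way this lemma is used.

First, the uniformity with respect to the weight is called $A_q$-consistency in \cite{F0,F1,F2}. It is established there for $\PP$ and for the Stokes resolvent, which gives \eqref{semigroup}; the case $k=1$ follows by interpolation. The estimate \eqref{maxreg} is deduced in \cite{F2} by extrapolation and by Weis's theorem \cite{Weis}, and both steps preserve this uniformity.

Second, we may apply \eqref{semigroup} with $m=m_{x_0,R}$, use \eqref{dyadic}, and take the supremum over $x_0$ and $R\ge\rho$. This shows that \eqref{semigroup} also holds in the norm $\|\cdot\|_{q,\rho}$, uniformly in $\rho\ge0$. The extensions to different spaces agree on their intersections, as one sees by truncation.

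Third, $\PP g=g$ for every solenoidal $g\in L^q(m_{x_0,R})$. This is classical in a bounded domain. In the half-space, $\PP$ is obtained by applying the Leray projection of $\R^3$ to the mirror extension of $g$. Thus $g-\PP g$ extends to a field in $L^q(\R^3,m_{0,1})$ with zero divergence and zero curl. Such a field is harmonic, and it vanishes by the mean value property.

\smallskip

The last lemma places vortex filaments in our class. Its first step is a case of an estimate of Adams \cite{Adams}.

\begin{lemma}\label{filament}
Let $\mu$ satisfy \eqref{mu}. Then the field $u_0$ in \eqref{BS} is solenoidal, $\curl u_0=\mu$ in $\Omega$, and $[u_0]\le C\|\mu\|_{\mathcal M}$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\|\mu\|_{\mathcal M}=1$. Let $h=BS[\mu]$, and split the integral in \eqref{BS} at $|x-y|=r$. Summing over dyadic shells, we see that the far part is at most $C_0/r$ at every point. The near part $h_r$ satisfies $\|h_r\|_{1,0}\le C\int_{|y|<r}|y|^{-2}\,dy\le Cr$. With $r=2C_0/\lambda$, we obtain
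\[
\big|\{|h|>\lambda\}\cap B(x,R)\big|\le\big|\{|h_r|>\lambda/2\}\cap B(x,R)\big|\le CR\lambda^{-2}.
\]
Thus $[h]\le C$. In particular $h\in L^{3/2}(m_{0,1})$, so $u_0=\PP h$ is defined and solenoidal. It differs from $h$ by a gradient, and $\curl h=\mu$ because $\dv\mu=0$.

As in \eqref{layers}, we have
\[
\|h\one_{\{|h|>\lambda\}}\|_{3/2,0}^{3/2}\le C\lambda^{-1/2},\qquad\|h\one_{\{|h|\le\lambda\}}\|_{3,0}^3\le C\lambda .
\]
The projection $\PP$ is bounded in both norms. Chebyshev's inequality, applied to the two pieces, gives $|\{|u_0|>\lambda\}\cap B(x,R)|\le CR\lambda^{-2}$.
\end{proof}

\end{document}
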